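\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem*{out}{Outline}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\ord}{\mathrm{ord}_{\varpi}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\gen}{\mathrm{gen}}

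\begin{document}

\title{Stable lattices of ordinary cusp forms and\\ the elementary divisors of Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yan bounded the number of stable lattices of a residually reducible ordinary cusp form by a value of the Kubota-Leopoldt $p$-adic $L$-function, and proved equality under conditions which make two Selmer groups cyclic. We treat arbitrary Selmer groups. We give a sharper upper bound which needs no hypothesis on the level or on the residual characters. In the $p$-distinguished case we prove a lower bound of ``Newton above Hodge'' type in terms of the elementary divisors of the two groups, and for tame level $N$ with $p\nmid\phi(N)$ we determine when it is an equality. The resulting bound for the total number of lattices is exponential in the ranks, and it is attained for all prescribed finite elementary divisors. We also show that the Selmer groups do not determine this total.
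\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be an odd prime. We regard $\overline{\Q}$ as a subfield of $\mathbf{C}$ and of $\overline{\Q}_p$, and write $v$ for the valuation with $v(p)=1$. Let $K$ be a sufficiently large finite extension of $\Q_p$, with ring of integers $\cO$, uniformizer $\varpi$, residue field $\F$ and ramification index $e$. Fix an integer $N\geq1$ prime to $p$, and let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. We write $D_\ell\supset I_\ell$ for the absolute Galois group of $\Q_\ell$ and its inertia subgroup, $\cyc$ and $\omega$ for the cyclotomic and Teichm\"uller characters, and $\phi$ for Euler's function. Frobenius elements are arithmetic.

Since Ribet \cite{Ri}, the choice of a stable lattice in the Galois representation $\rho_f$ of a newform $f$ has been a basic tool for constructing extensions. Let $\cL(\rho_f)$ be the set of isomorphism classes of stable $\cO$-lattices. Greenberg and Monsky found that it has two elements for Ramanujan's $\Delta$ over $\Q_{691}$ (see \cite{Maz11}). In general
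$$\sharp\cL(\rho_f)=e\,\delta(f)+1,$$
where $\delta(f)$ does not depend on $K$ (see Section 2.1). Our subject is the numbers $\delta(f)$.

By an \emph{Eisenstein pair} of weight $k\geq2$ we mean two characters $\eta_1=\chi_1$ and $\eta_2=\chi_2\cyc^{k-1}$ of $G$ such that $\chi_1,\chi_2$ have finite order, $\chi_1$ is unramified at $p$, and $\eta=\eta_1\eta_2^{-1}$ is odd. A prime $\ell$ is \emph{distinguished} if $\bar\eta|_{D_\ell}\neq1$. With $\theta$ the primitive Dirichlet character $\chi_1^{-1}\chi_2$, put
$$\bL=L_p(1-k,\theta\omega^k)\prod_{\ell\mid N}\bigl(1-\theta(\ell)\ell^k\bigr).$$
Let $\cS$ be the set of $p$-ordinary newforms $f$ of weight $k$ and of level dividing a power of $Np$ such that
$$\det\rho_f=\eta_1\eta_2,\qquad\bar\rho_f^{\mathrm{ss}}\cong\bar\eta_1\oplus\bar\eta_2,\qquad a(p,f)\equiv\chi_1(p)\bmod\varpi.$$
Galois conjugates are counted separately. The following is \cite[Theorem 1.5]{Y1}, stated for one arithmetic specialization of a Hida family at a time.

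\begin{thm}[Yan]\label{yan}
Suppose that $p\nmid\phi(N)$ and that the conductors of $\bar\eta_1,\bar\eta_2$ are coprime with product $Np$. Then $\sharp\cL(\rho_f)\leq\ord\bL+1$ for $f\in\cS$. Equality holds if (R) $N=1$ and Hida's cuspidal Hecke algebra has rank one. It also holds if (C) the unramified and the $Np$-ramified Iwasawa modules attached to $\bar\eta$ and $\bar\eta^{-1}$ respectively are cyclic, and (P) the Iwasawa power series generates a prime ideal in the coefficient ring of the family.
\end{thm}

Let $Z(M)$ be the group of continuous $1$-cocycles $G\to M$ which vanish on $D_p$. Let $\cX$ and $\cY$ be the Pontryagin duals of $Z((K/\cO)(\eta))$ and $H^1(G,(K/\cO)(\eta^{-1}))$. We can write
$$\cX\cong\bigoplus_{i=1}^r\cO/(\alpha_i),\qquad\cY\cong\cO\oplus\bigoplus_{j=1}^s\cO/(\alpha'_j),$$
where $m_i=v(\alpha_i)$ and $m'_j=v(\alpha'_j)$ satisfy $\infty>m_1\geq\dots\geq m_r>0$ and $0<m'_j\leq\infty$. If $r\geq1$, then $m_1+\dots+m_r=v(\bL)$ (Proposition \ref{Lvalue}). In the setting of Theorem \ref{yan}, inflation-restriction shows that $r$ and $s+1$ are the minimal numbers of generators of the two Iwasawa modules. Thus (C) means $(r,s)=(1,0)$.

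Our first result replaces the order of $\cX$ by its exponent, and removes the hypotheses.

\begin{thm}\label{upper}
Let $f$ be any $p$-ordinary newform of weight $k\geq2$ and of level dividing a power of $Np$, with $\bar\rho_f^{\mathrm{ss}}$ reducible. There is an Eisenstein pair with $\eta_1\eta_2=\det\rho_f$, $\bar\eta_1\oplus\bar\eta_2\cong\bar\rho_f^{\mathrm{ss}}$ and $r\geq1$ such that
$$\delta(f)\leq m_1+\epsilon_N+\epsilon_p.$$
Here $\epsilon_N$ is the maximum of $v(\ell-1)$ over the non-distinguished primes $\ell\mid N$, or $0$ if there is none. We put $\epsilon_p=0$ if $p$ is distinguished, and $\epsilon_p=\min_{g\in I_p}v(\det\rho_f(g)-1)$ otherwise. In particular, if $p$ is distinguished and $p\nmid\phi(N)$, then $\delta(f)\leq m_1$ for all $f\in\cS$.
\end{thm}

The term $\epsilon_p$ cannot be omitted (see Section 4). Next we turn to the equalities of Theorem \ref{yan}. Throughout the paper, $(I,J)$ runs over the pairs of subsets $\emptyset\neq I\subset\{1,\dots,r\}$ and $J\subset\{1,\dots,s\}$. Put
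$$h_{I,J}=\min\bigl(\{m_i\}_{i\in I}\cup\{m'_j\}_{j\in J}\bigr),\qquad\nu_{I,J}=\binom{|I|+|J|-1}{|J|},$$
$$H(t)=\sum_{I,J}\nu_{I,J}\min(t,h_{I,J}).$$
The main result of the paper is the following.

\begin{thm}\label{main}
Suppose that $p$ is distinguished and that $r\geq1$.
\begin{list}{}{}
\item[(1)] For every $t>0$ we have
$$\sum_{f\in\cS}\min(t,\delta(f))\geq H(t).$$
\item[(2)] Suppose that $p\nmid\phi(N)$. Equality holds for all $t$ if and only if the relations of the ordinary deformation ring (Proposition \ref{pres}) are nondegenerate, a condition on their cubic terms modulo $\varpi$ (Definition \ref{nondeg}). In this case the numbers $\sharp\cL(\rho_f)$ for $f\in\cS$ are exactly the numbers $e\,h_{I,J}+1$, each taken $\nu_{I,J}$ times.
\end{list}
\end{thm}

\begin{cor}\label{cor}
Keep the assumptions of Theorem \ref{main}. In (2)--(4) suppose also that $p\nmid\phi(N)$.
\begin{list}{}{}
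\item[(1)] We have $\sharp\cS\geq\sum\nu_{I,J}\geq(2^r-1)2^s$ and
\begin{equation}\label{total}
\sum_{f\in\cS}\delta(f)\geq\sum_{I,J}\nu_{I,J}h_{I,J}.
\end{equation}
The right-hand side is at least $m_1+2m_2+\dots+2^{r-1}m_r$.
\item[(2)] We have $\sum_{f\in\cS}(\sharp\cL(\rho_f)-1)=\ord\bL$ if and only if $(r,s)=(1,0)$.
\item[(3)] If $\cS=\{f\}$, then $\sharp\cL(\rho_f)=\ord\bL+1$. Conversely, this equality for some $f\in\cS$ forces $r=1$, and it forces $\cS=\{f\}$ when $s=0$.
\item[(4)] If $\sharp\cS=\sum\nu_{I,J}$ and $m_1=\dots=m_r\leq m'_j$ for all $j$, then $\sharp\cL(\rho_f)=\frac1r\,\ord\bL+1$ for all $f\in\cS$.
\end{list}
\end{cor}

By (3), the conditions (C) and (P) can hold together only when $\cS$ has one element. One may ask whether \eqref{total} can be improved, or replaced by an exact formula. The answer to both questions is no.

\begin{thm}\label{optimal}
Take $k=6$ and $\chi_1=\chi_2=1$. Let $r\geq1$ and $s\geq0$, and let $p\equiv1\bmod12$ be sufficiently large in terms of $r$ and $s$.
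\begin{list}{}{}
\item[(1)] For any positive integers $m_1\geq\dots\geq m_r$ and $m'_1,\dots,m'_s$, there are infinitely many squarefree $N$ with $p\nmid\phi(N)$ which have these invariants and for which \eqref{total} is an equality.
\item[(2)] For $(r,s)=(1,2)$ and $(m_1;m'_1,m'_2)=(1;2,2)$, there is also a squarefree $N$ with $p\nmid\phi(N)$ and with these invariants for which \eqref{total} is strict.
\end{list}
\end{thm}

\begin{rem}
The closest earlier result is due to Berger, Klosin and Kramer \cite{BKK}. They show that the total depth of Eisenstein congruences is at least the colength of the Eisenstein ideal, with equality when this ideal is principal; see Hsu \cite{Hsu} for the converse. Combined with \cite{Oh} and \cite{WWE}, this gives the bound $\sum\delta(f)\geq m_1+\dots+m_r$ and cases of Corollary \ref{cor} (2). The inequality \eqref{total} is strictly stronger whenever $(r,s)\neq(1,0)$. Under further hypotheses, Berger and Klosin \cite{BK} bound the number of congruent forms from below by a quantity linear in the dimension of a Selmer group. Lang, Pollack and Wake \cite{LPW} count the congruences coming from a prime $\ell\equiv\pm1\bmod p$. Yan's sequel \cite{Y2} counts the free lattices of the whole family.

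Our description of a deformation ring by torus invariants, with generators and relations given by cohomology, follows ideas of Mazur \cite{Maz89} and Wang-Erickson \cite{WE}. The latter expresses such relations through Massey products. The choice of primes for Theorem \ref{optimal} uses the method of \cite{Ram} and \cite{KLR}.
\end{rem}

\begin{rem}
We prove no lower bound when $p$ is not distinguished, and we do not know whether $\epsilon_N$ is needed. Theorem \ref{optimal} concerns the total \eqref{total}. We do not prove that nondegenerate examples exist for all invariants.
\end{rem}

\begin{out}
Section 2 collects what we use about lattices, Selmer groups and modularity. In Section 3 we first prove Theorem \ref{upper}. We then study the valuations of the solutions of certain graded systems of equations, show that $\cS$ is the set of solutions of such a system, and deduce the other results. Section 4 contains two examples.
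\end{out}

\section{Lattices, Selmer groups and modularity}

\subsection{The lattices and the reducibility ideal}

We write $a(g),b(g),c(g),d(g)$ for the matrix entries of a two-dimensional representation, in the usual order. The following is due to Bella\"iche-Chenevier and Bella\"iche-Graftieaux; see \cite[Lemma 3.1, Proposition 3.4]{Y1}.

\begin{prp}\label{lattice}
Let $\rho:G\to\mathrm{GL}_2(K)$ be continuous and irreducible, with $\bar\rho^{\mathrm{ss}}=\psi_1\oplus\psi_2$. Take a basis of eigenvectors for an element $g_0$ with $\psi_1(g_0)\neq\psi_2(g_0)$. Then $a,d$ take values in $\cO$ and reduce to the two characters. If $B,C$ are the fractional ideals generated by the values of $b,c$, then $\sharp\cL(\rho)=\ord(BC)+1$.
\end{prp}

Thus $\delta(f)=v(B)+v(C)$. If $f$ is $p$-ordinary, then $\rho_f$ has a $D_p$-stable line, the \emph{ordinary line}, with unramified quotient. Frobenius acts on the quotient by a unit congruent to $a(p,f)$ (see \cite[Theorem 2.2.2]{Wi}).

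\subsection{Selmer groups and the Kubota-Leopoldt $p$-adic $L$-function}

Let $H^i_\rel(M)$ be the cohomology of $\mathrm{Cone}(C^\bullet(G,M)\to C^\bullet(D_p,M))[-1]$. Then $H^0_\rel(M)=0$ and $H^1_\rel(M)=Z(M)$. We have $r=\dim Z(\bar\eta)$ and $s+1=\dim H^1(G,\bar\eta^{-1})$.

If $N=1$ and $\bar\eta=\omega$, then $r=0$, because $H^1(G,\mu_p)$ is spanned by the Kummer class of $p$, which is nontrivial on $D_p$. We exclude this case. The Poitou-Tate sequence then shows that $H^2(G,\bar\eta)\to H^2(D_p,\bar\eta)$ is onto, so $H^3_\rel(\bar\eta)=0$. Let $n$ be the number of primes $\ell\mid N$ with $\ell\equiv1\bmod p$, so that $\dim H^1(G,\F)=n+1$. The global and local Euler characteristic formulas give
\begin{equation}\label{euler}
\dim H^2_\rel(\bar\eta)=r,\qquad\dim H^2(G,\bar\eta^{-1})=s,\qquad\dim H^2(G,\F)=n.
\end{equation}

\begin{prp}\label{Lvalue}
The module $\cX$ has finite length $\ord\bL$.
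\end{prp}

\begin{proof}
We use the Bloch-Kato formula for $L(1-k,\theta)$, a consequence of the main conjecture \cite{MW}; see \cite{HK} for all characters. It says that the compactly supported cohomology of $\cO(\eta)$ over $\Z[1/Np]$ is finite and that
$$\sum_i(-1)^i\,\mathrm{length}\,H^i_c=\ord\Bigl(L(1-k,\theta)\prod_{\ell\mid Np}(1-\theta(\ell)\ell^{k-1})\Bigr).$$
To pass from $H_c$ to $H_\rel$, we add the Euler characteristics of $D_\ell$ for $\ell\mid N$. By local duality, the one at $\ell$ is
$$\mathrm{length}\,H^0(D_\ell,(K/\cO)(\theta\cyc^k))-\mathrm{length}\,H^0(D_\ell,(K/\cO)(\eta)).$$
If $\theta$ is unramified at $\ell$, this is $\ord(1-\theta(\ell)\ell^k)-\ord(1-\theta(\ell)\ell^{k-1})$. Otherwise it is $0$: either the inertia invariants vanish, or they are killed by $p$ and $\ell\equiv1\bmod p$. Hence $H^\bullet_\rel(\cO(\eta))$ is finite with Euler characteristic $\ord\bL$. Its $H^1$ is torsion-free, hence zero, and its $H^3$ vanishes. Its $H^2$ is isomorphic to $Z((K/\cO)(\eta))$.
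\end{proof}

\subsection{Modularity of residually reducible representations}

\begin{thm}\label{input}
Suppose that $p$ is distinguished.
\begin{list}{}{}
\item[(1)] (Skinner-Wiles \cite{SW}) Let $\rho:G\to\mathrm{GL}_2(K)$ be continuous and irreducible, with $\det\rho=\eta_1\eta_2$ and $\bar\rho^{\mathrm{ss}}=\bar\eta_1\oplus\bar\eta_2$. If $\rho|_{D_p}$ has an unramified quotient of dimension one, then $\rho$ comes from a $p$-ordinary newform of weight $k$.
\item[(2)] (Pan \cite[\S5.1]{Pan}) Consider the pseudocharacters of $G$ lifting $\bar\eta_1+\bar\eta_2$, with determinant $\eta_1\eta_2$, which are sums of two characters on $D_p$. Their universal ring is finite over $\cO[[1+p\Z_p]]$, which acts through the restriction to $I_p$ of the character lifting $\bar\eta_1$.
\item[(3)] (Newton-Thorne \cite[Introduction and \S1]{NT}) If $f$ is a newform of weight $k\geq2$ without complex multiplication, then every deformation of $\rho_f$ to $K[\varepsilon]/(\varepsilon^2)$ which is de Rham at $p$ is trivial.
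\end{list}
\end{thm}

In (1) and (2) we have twisted the published statements by $\chi_1$. Statement (3) is the vanishing of $H^1_f(\Q,\mathrm{ad}\,\rho_f)$, which equals $H^1_g$ since the local components of $f$ are generic. It applies to all $f\in\cS$. Indeed, if an ordinary form has complex multiplication by a field, then $p$ splits in that field. The quadratic character of the field would equal $\bar\eta$, and $p$ would not be distinguished.

\section{Proof of Theorem \ref{main} and the related results}

\subsection{Proof of Theorem \ref{upper}}

Take a basis $e_1,e_2$ of eigenvectors for complex conjugation, and let $B,C$ be as in Proposition \ref{lattice}. We may arrange that the ordinary line is spanned by $ue_1+e_2$ with $u\in\cO$, and that one of the following holds:
$$\text{(i) }B=\cO;\qquad\qquad\text{(ii) }u=1\text{ and }0<v(B)\leq v(C).$$
Indeed, if the line is an eigenline, we call it $Ke_2$ and rescale $e_1$. Otherwise we scale so that it is spanned by $e_1+e_2$, and order the basis so that $v(B)\leq v(C)$. If then $v(B)\leq0$, we multiply $e_1$ by a generator of $B$. In both cases $v(C)>0$.

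In the basis $e_1,ue_1+e_2$ the entries are
$$a'=a-uc,\qquad b'=b+u(a-d)-u^2c,\qquad c'=c,\qquad d'=d+uc.$$
We have $b'|_{D_p}=0$ and $a'|_{I_p}=1$. Moreover $b'$ takes a unit value. If $u$ is a unit, it does so at complex conjugation. Otherwise we are in case (i) and $b'\equiv b\bmod\varpi$. In case (ii), the vanishing of $b'$ gives $a\equiv d\bmod B$ on $D_p$. So $p$ is not distinguished, and $\det\rho_f\equiv1\bmod B$ on $I_p$. Hence $v(B)\leq\epsilon_p$ in both cases.

The function $\vartheta=a'\bmod C$ is a character unramified at $p$, hence a character of $\prod_{\ell\mid N}\Z_\ell^\times$. We approximate it on each factor by a character of finite order with values in $\cO^\times$. The part of order prime to $p$ lifts, so only the primes $\ell\equiv1\bmod p$ need attention.

If such an $\ell$ is distinguished, then $H^1(D_\ell,\bar\eta^{\pm1})=0$. The lattice is then a direct sum of two characters of $D_\ell$, and one of them lifts $\vartheta|_{D_\ell}$. If $\ell$ is not distinguished, let $m=v(\ell-1)$, and let $x\in\cO$ represent the value of $\vartheta$ on a generator of the $p$-part of $\Z_\ell^\times$. Let $\zeta$ be a $p^m$-th root of unity nearest to $x$. For the other roots $\zeta'$ we have $v(x-\zeta')\leq v(\zeta-\zeta')$, so
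$$v(C)\leq v(x^{p^m}-1)\leq v(x-\zeta)+m.$$

We obtain a character $\chi_1$ of finite order, unramified at $p$, which is congruent to $\vartheta$ modulo a proper ideal $\mathfrak{c}\supset C$ with $v(\mathfrak{c})\geq v(C)-\epsilon_N$. Put $\eta_1=\chi_1$ and $\eta_2=\chi_1^{-1}\det\rho_f$. Then $b'/d'$ is an element of $Z((\cO/\mathfrak{c})(\eta))$ with annihilator $\mathfrak{c}$. Therefore $r\geq1$ and $v(\mathfrak{c})\leq m_1$, which proves the inequality.

If $p$ is distinguished and $f\in\cS$, then $\bar\vartheta$ is the given $\bar\eta_1$. If also $p\nmid\phi(N)$, then $\bar\eta_1$ determines $\eta_1$. This gives the last assertion. \qed

\subsection{The valuations of the solutions of a graded system}

In this subsection $\cO$ may be any complete discrete valuation ring of characteristic $0$ and residue characteristic $p$. We fix $r\geq1$, $s,n\geq0$ and non-units $\alpha_i\neq0$, $\alpha'_j$ of $\cO$, and we define $H(t)$ as before.

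For a Noetherian $\cO$-algebra $A$, let
$$P=A[[w_1,\dots,w_n,x_1,\dots,x_r,y_0,\dots,y_s]].$$
Give $w_l,x_i,y_j$ the degrees $0,1,-1$. The series of degree $0$ form a ring $P_0$, topologically generated by the $w_l$ and the $z_{ij}=x_iy_j$. Put $\fz=(z_{ij})\subset P_0$.

Let $\PP_{I,J}\cong\PP^{|I|-1}\times\PP^{|J|}$ be the subvariety of $\PP^{r-1}\times\PP^s$ where $x_i=0$ for $i\notin I$ and $y_j=0$ for $j\notin J\cup\{0\}$. Let $\cC_{I,J}$ be the cone over its Segre embedding, and let $\cC$ be the largest of these cones. Recall that $\cC_{I,J}$ is Cohen-Macaulay, of dimension $|I|+|J|$ and degree $\nu_{I,J}$. We write $A[[\cC_{I,J}]]$ for its completed coordinate ring at the vertex. Thus $P_0=A[[\cC]][[w]]$.

\begin{dfn}
A \emph{system} $E$ over $A$ consists of series $F_1,\dots,F_r$ of degree $1$, $F'_1,\dots,F'_s$ of degree $-1$ and $F''_1,\dots,F''_n$ of degree $0$. They have no constant terms, and the linear parts of $F_i$ and $F'_j$ are $\alpha_ix_i$ and $\alpha'_jy_j$. We put
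$$R(E)=P_0/(F_iy_j,\ F'_jx_i,\ F''_l),$$
which is the degree $0$ part of $P/(F,F',F'')$. We call $E$ \emph{finite} if $R(E)$ is finite over $A$, and \emph{plain} if $n=0$.
\end{dfn}

After a base change $A\to A'$, the ring $R(E)$ is replaced by the $(w,z)$-adic completion of $R(E)\otimes_AA'$. Over a complete local ring, finiteness can be checked over the residue field. Write $(F_i)=M\cdot(x_i)$ with a square matrix $M$ over $P_0$. Then $\det M$ kills $\fz R(E)$.

Let $E$ be finite over $\cO$. A \emph{solution} of $E$ is a geometric point of $R(E)[1/p]$ with $z\neq0$. We count solutions with multiplicity, and put $v(z)=\min v(z_{ij})>0$ and
$$\Phi_E(t)=\sum_{\text{solutions}}\min(t,v(z)).$$
This function determines the multiset of the $v(z)$. It does not change under extensions of complete discrete valuation rings, so we enlarge $\cO$ freely. We call $E$ \emph{separated} if $\det M\neq0$ at every geometric point of $R(E)[1/p]$ with $z=0$. Plain systems are separated, since $\det M(0)=\prod\alpha_i$.

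\begin{lem}\label{special}
Let $E$ be a system over $\Lambda=\cO[[T]]$. Let $E_\tau$ be its specialization at $T=\tau\in\overline K$, where $v(\tau)>0$. Let $E_\gen$ be its base change to the completion $V$ of $\Lambda_{(\varpi)}$. Suppose that $E_0$ is finite. Then all these systems are finite, and the following hold.
\begin{list}{}{}
\item[(1)] If $E_\tau$ is separated, then $\Phi_{E_\tau}\geq\Phi_{E_\gen}$.
\item[(2)] Let $E$ be plain and fix $t$. Then $\Phi_{E_\tau}(t)$ tends to $\Phi_{E_\gen}(t)$ as $v(\tau)\to0$. If the two are equal for one $\tau$, they are equal for all $\tau$.
\end{list}
\end{lem}

\begin{proof}
The ring $R=R(E)$ is finite over $\Lambda$. So $R\otimes_\Lambda V$ is a finite product of local rings, and $R(E_\gen)$ is the factor at $(\varpi,w,z)$. This proves finiteness.

Let $\mathfrak{q}$ be a maximal ideal of $R[1/p]$ with $z_{i_0j_0}\notin\mathfrak{q}$. The localization of $P_0$ at $\mathfrak{q}$ is Cohen-Macaulay of dimension $r+s+n+1$. In it, $R$ is defined by the $r+s+n$ equations $F_iy_{j_0}$, $F'_jx_{i_0}$, $F''_l$. Together with a generator of $\mathfrak{q}\cap\Lambda[1/p]$, they form a system of parameters, hence a regular sequence. So $R[1/p]$ is torsion-free over the principal ideal domain $\Lambda[1/p]$ away from $z=0$. Therefore the quotient $R^*$ of $R[1/p]$ by its $\fz$-power torsion is finite free over $\Lambda[1/p]$.

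Consider the norm $\mathcal{N}$ of $X_0+\sum X_{ij}z_{ij}$ on $R^*$, where $X_0$ and the $X_{ij}$ are indeterminates. Its coefficients lie in $\Lambda$, since $\Lambda$ is normal. Denote the nonzero ones by $c_\beta$, and let $d_\beta$ be the degree in $X_0$ of the corresponding monomial.

We have $\det M=0$ in $R^*$. Hence, if $E_\tau$ is separated, the fibre of $R^*$ at $\tau$ has no point with $z=0$ and consists exactly of the solutions of $E_\tau$. At $\tau$ the polynomial $\mathcal{N}$ is the product of the corresponding linear forms. Gauss's lemma, with $X_0$ given the weight $t$, yields
$$\Phi_{E_\tau}(t)=\min_\beta\bigl(v(c_\beta(\tau))+d_\beta t\bigr).$$
The generic fibre of $R^*$ is the part of that of $R$ where $z\neq0$. Writing $v_V$ for the valuation of $V$, we get in the same way
$$\Phi_{E_\gen}(t)\leq\min_\beta\bigl(v_V(c_\beta)+d_\beta t\bigr).$$
The difference comes from the other local factors of $R\otimes V$. If $E$ is plain, their points have $v(z)=0$, and equality holds.

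Finally write $c_\beta=\varpi^\mu c$ with $\varpi\nmid c$. If $c$ is a unit, then $v(c_\beta(\tau))=v_V(c_\beta)$ for all $\tau$. Otherwise $v(c_\beta(\tau))-v_V(c_\beta)$ is positive for all $\tau$, and it tends to $0$ with $v(\tau)$ by Weierstrass preparation. Both assertions follow.
\end{proof}

\begin{dfn}\label{nondeg}
For $0<t<m_1$ different from all $m_i$ and $m'_j$, put $I_t=\{i\mid m_i>t\}$ and $J_t=\{j\mid m'_j>t\}$. A plain system over $\cO$ is \emph{nondegenerate} if, for every such $t$, the cubic terms of the $F_i$ $(i\in I_t)$ and of the $F'_j$ $(j\in J_t)$ have no common zero in $\PP_{I_t,J_t}(\overline\F)$.
\end{dfn}

\begin{lem}\label{values}
If $E$ is finite and nondegenerate, then for every solution, $v(z)$ is one of the $m_i$ or $m'_j$.
\end{lem}

\begin{proof}
Write $z_{ij}=\pi x_iy_j$ with $x,y$ primitive integral vectors and $v(\pi)=t$. Denoting cubic terms by the subscript $3$, the equations read
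\begin{equation}\label{scaled}
\begin{aligned}
\alpha_ix_i+\pi\bigl(F_{i,3}(x,y)+\pi(\cdots)\bigr)&=0,\\
\alpha'_jy_j+\pi\bigl(F'_{j,3}(x,y)+\pi(\cdots)\bigr)&=0.
\end{aligned}
\end{equation}
Suppose that $t$ is none of the $m_i,m'_j$. Then $\bar x_i=0$ if $m_i<t$, and $\bar F_{i,3}(\bar x,\bar y)=0$ if $m_i>t$. The same holds for the indices $j$. Since $\bar x\neq0$, we have $t<m_1$, and $(\bar x,\bar y)$ contradicts nondegeneracy.
\end{proof}

\begin{lem}\label{product}
Let $E$ be a finite plain system of the form $F_i=x_i\varphi_i$, $F'_j=y_j\varphi'_j$ with $\varphi_i,\varphi'_j\in P_0$. Then
$$R_{I,J}=\cO[[\cC_{I,J}]]/(\varphi_i,\varphi'_j\mid i\in I,\ j\in J)$$
is finite free over $\cO$. The multiset of solutions of $E$ is the sum, over all $(I,J)$, of the multisets of geometric points of $R_{I,J}[1/p]$.
\end{lem}

\begin{proof}
The ring $R_{I,J}$ is a quotient of $R(E)$. So its equations, together with $\varpi$, form a system of parameters in a Cohen-Macaulay ring. This gives the first assertion. Its geometric points have $z\neq0$, since $\varphi_i(0)=\alpha_i\neq0$. Where $z_{i_0j_0}\neq0$, the equations of $E$ on $\cC$ are $z_{ij_0}\varphi_i$ and $z_{i_0j}\varphi'_j$. In a Cohen-Macaulay local ring, the colength of a system of parameters is additive when one parameter is factored. Applying this to each of the $r+s$ equations gives the second assertion.
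\end{proof}

\begin{thm}\label{count}
Let $E$ be a finite separated system over $\cO$. Then $\Phi_E\geq H$. If $E$ is plain, then $\Phi_E=H$ if and only if $E$ is nondegenerate.
\end{thm}

\begin{proof}
In Steps 1--3 all systems are plain.

\emph{Step 1: a model system.} After enlarging $\cO$, choose bilinear forms $Q_i(x,y)$, $Q'_j(x,y)$ such that for every $(I,J)$ the forms indexed by $I$ and $J$ have no common zero in $\PP_{I,J}(\overline\F)$. General forms will do, as $\dim\PP_{I,J}=|I|+|J|-1$. Let $E^\circ$ be given by
$$F_i=x_i(\alpha_i+Q_i),\qquad F'_j=y_j(\alpha'_j+Q'_j).$$
A common zero of the cubic terms in some $\PP_{I,J}$ would be a common zero of the bilinear forms indexed by its support. So $E^\circ$ is nondegenerate. It is finite for the same reason, since modulo $\varpi$ only the cubic terms remain.

The ring $R_{I,J}/\varpi$ is the quotient of $\F[[\cC_{I,J}]]$ by a linear system of parameters, so $R_{I,J}$ has rank $\nu_{I,J}$. At each of its points, $v(z)$ is the least valuation of the values $Q_i=-\alpha_i$ and $Q'_j=-\alpha'_j$ with $i\in I$, $j\in J$. This is $h_{I,J}$. By Lemma \ref{product}, $\Phi_{E^\circ}=H$.

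\emph{Step 2: comparison with the model.} Consider the system $(1-T)E+TE^\circ$ over $\cO[T]$. We apply Lemma \ref{special} to it over $\cO[[T]]$ and over $\cO[[T-1]]$. Both generic systems come from the completion of $\cO[T]_{(\varpi)}$, so they have the same function $\Phi_\gen$. We have $\Phi_E\geq\Phi_\gen$.

The specializations with $T\equiv1$ have the same reduction as $E^\circ$, so they are nondegenerate and have a bounded number of solutions. By Lemma \ref{values}, their functions take only finitely many values at a given $t$. By Lemma \ref{special} (2), one of these values, and hence each of them, is $\Phi_\gen(t)$. So $\Phi_\gen=H$ and $\Phi_E\geq H$. If $E$ is nondegenerate, the same argument for $T\equiv0$ gives $\Phi_E=\Phi_\gen=H$.

\emph{Step 3: the converse.} Suppose that $\Phi_E=H$ and that $(\bar x,\bar y)$ is a common zero as in Definition \ref{nondeg}. After moving $t$ slightly and enlarging $\cO$, we may assume that $t=v(\pi)$ with $\pi\in\cO$ and that the zero is defined over $\F$. Lift the coordinates indexed by $I_t$ and $J_t\cup\{0\}$ to $\cO$. For the other indices, $\pi/\alpha_i$ and $\pi/\alpha'_j$ lie in $(\varpi)$. By the contraction principle, the corresponding equations \eqref{scaled} can be solved for the remaining coordinates, with values in $(\varpi)$.

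The other left-hand sides in \eqref{scaled} then lie in $\pi\varpi\cO$. We make each of them zero by adding a multiple of $\varpi$ to the coefficient of a cubic monomial which is a unit at $(x,y)$. This gives a system $E+\varpi E'$ with a solution of valuation $t$, where $E'$ consists of cubic terms.

For the family $E+TE'$, Step 2 and Lemma \ref{special} give $H\leq\Phi_\gen\leq\Phi_E=H$. By Lemma \ref{special} (2), $\Phi_{E+\varpi E'}=H$. This is impossible, since $t$ is none of the $h_{I,J}$.

\emph{Step 4: arbitrary $n$.} Replace $F''_l$ by $F''_l+Tw_l$. Lemma \ref{special} (1) gives $\Phi_E\geq\Phi_{E_\gen}$. The Jacobian determinant of these $n$ equations with respect to $w$ at the origin is a monic polynomial in $T$, hence a unit of $V$. So over $V$ they express the $w_l$ as series in $z$ without constant term. After this substitution, $E_\gen$ becomes a finite plain system with the same $\alpha_i,\alpha'_j$. By Step 2, $\Phi_{E_\gen}\geq H$.
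\end{proof}

\subsection{The ordinary deformation ring as a graded system}

Suppose that $p$ is distinguished, and choose $g_0\in D_p$ with $\bar\eta(g_0)\neq1$. Consider the continuous lifts $\rho$ of the diagonal representation $\bar\eta_1\oplus\bar\eta_2$ to complete Noetherian local $\cO$-algebras with residue field $\F$ such that
$$\det\rho=\eta_1\eta_2,\qquad b|_{D_p}=0,\qquad c(g_0)=0.$$
We do not divide by conjugation. Let $\cR'$ be their universal ring, and let $\cR$ be its quotient defined by $a|_{I_p}=1$. Give $a(g),b(g),c(g),d(g)$ the degrees $0,1,-1,0$. All relations between the entries are homogeneous, so the quotients of these rings by the powers of their maximal ideals are graded. Let $n$ be as in Section 2.2.

\begin{prp}\label{pres}
There is a system $E=(F,F',F'')$ over $\cO$, with $\alpha_i,\alpha'_j$ the elementary divisors of $\cX$ and $\cY$, and a graded isomorphism $\cR\cong P/(F,F',F'')$. The $w_l$ are of the form $a(g)-\eta_1(g)$. The $x_i$ and $y_j$ are $\cO$-linear combinations of values of $b$ and $c$ respectively.
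\end{prp}

\begin{proof}
The tangent space of $\cR'/\varpi$ is $H^1(G,\F)\oplus Z(\bar\eta)\oplus H^1(G,\bar\eta^{-1})$, since a class in the last group has a unique cocycle vanishing at $g_0$. So there is a graded surjection
$$P'=\cO[[w_0,\dots,w_n,x,y]]\longrightarrow\cR',$$
bijective on tangent spaces, with variables of the stated form. By local class field theory, $a|_{I_p}$ factors through $1+p\Z_p$. Let $\gamma\in I_p$ map to a generator. We may take $w_0=a(\gamma)-1$, since the cyclotomic $\Z_p$-extension is totally ramified at $p$. Then $\cR=\cR'/(w_0)$.

Let $\fJ$ be the kernel and $\fm$ the maximal ideal of $P'$. Using continuous set-theoretic sections which send $0$ to $0$, lift the universal $a,b,c$ to functions with values in the parts of $P'/\fm\fJ$ of degrees $0,1,-1$. Define the fourth entry by the determinant. The failure of this map to be a homomorphism is a $2$-cocycle with values in the trace zero matrices over $\fJ/\fm\fJ$. Its entries have degrees $0,1,-1,0$, and its upper right entry vanishes on $D_p\times D_p$. We get a linear map, compatible with degrees,
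$$(\fJ/\fm\fJ)^*\longrightarrow H^2(G,\F)\oplus H^2_\rel(\bar\eta)\oplus H^2(G,\bar\eta^{-1}).$$

This map is injective. Indeed, a nonzero element of its kernel defines a quotient $P'/\fJ_1$ which is an extension of $\cR'$ by $\F$, and over which the lift can be corrected by a $1$-cochain to a homomorphism. After subtracting coboundaries, the upper right entry of this cochain vanishes on $D_p$ and the lower left entry vanishes at $g_0$. So $P'/\fJ_1\to\cR'$ has a section. The section is bijective on tangent spaces and hence onto, which is absurd.

By \eqref{euler}, $\fJ$ is generated by $r$, $s$ and $n$ elements of degrees $1$, $-1$ and $0$. They have no constant terms, since the lift $\eta_1\oplus\eta_2$ sends all variables to $0$. Now put $w_0=0$. For a finite $\cO$-module $M$ placed in degree $1$, the graded homomorphisms $\cR\to\cO\oplus M$ above this lift correspond to $Z(M(\eta))=\mathrm{Hom}(\cX,M)$. So the linear parts of the $F_i$ present $\cX$. Likewise those of the $F'_j$ present $\cY$. Linear changes of the variables and of the relations put them in diagonal form.
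\end{proof}

\begin{prp}\label{points}
Suppose that $r\geq1$. The system $E$ is finite and separated. Its solutions have multiplicity one and correspond bijectively to the forms $f\in\cS$, with $v(z)=\delta(f)$.
\end{prp}

\begin{proof}
The eigenvalues of the diagonal matrix $\rho(g_0)$ lie in the closed subalgebra generated by the traces, by Hensel's lemma. So does $a(g)$, which is computed from $\mathrm{tr}\rho(g)$ and $\mathrm{tr}\rho(g_0g)$. So does $b(g)c(g')=a(gg')-a(g)a(g')$. Hence $R(E)$ is topologically generated by traces. As $a|_{I_p}=1$, it is finite over $\cO$ by Theorem \ref{input} (2).

A point with $z=0$ gives, on putting $x=y=0$, a diagonal representation. This is another Eisenstein pair, and the matrix $M$ at the point presents its module $\cX$. By Proposition \ref{Lvalue}, $E$ is separated.

Given a solution, enlarge $K$ and write $z_{ij}=x_iy_j$ with all $x_i,y_j\in(\varpi)$. Since $x\neq0$ and $y\neq0$, the $F_i$ and $F'_j$ vanish at $(w,x,y)$. We obtain a lift $\rho$ over $\cO$. Its ideals $B$ and $C$ are generated by the $x_i$ and by the $y_j$ respectively. They are nonzero, so $\rho$ is irreducible. By Theorem \ref{input} (1) it comes from a form $f\in\cS$, and $\delta(f)=v(BC)=v(z)$.

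Conversely, let $f\in\cS$. Take an eigenbasis for $g_0$ whose second vector spans the ordinary line. After enlarging $K$, scale it so that $B,C\subset(\varpi)$. This gives a point of $\cR$ and hence a solution. The solution is determined by $f$, because traces generate $R(E)$.

Finally, consider a tangent vector to $R(E)[1/p]$ at a solution. We factor $z$ over $K[\varepsilon]/(\varepsilon^2)$ as above, and rescale $\varepsilon$ to make everything integral. This gives a first order deformation of $\rho_f$. On $D_p$ it is an extension of an unramified representation by an unramified twist of $\eta_2$. As $k\geq2$, it is de Rham by \cite{PR}. By Theorem \ref{input} (3) its trace is constant, so the tangent vector is zero.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

By Proposition \ref{points}, $\sum_f\min(t,\delta(f))=\Phi_E(t)$. The system $E$ is plain when $p\nmid\phi(N)$. So Theorem \ref{main} follows from Theorem \ref{count}.

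For Corollary \ref{cor} (1), take $t$ very small and then very large. The terms with $J=\emptyset$ add up to $\sum2^{i-1}m_i$.

For (2), the terms with $|I|=1$ and $J=\emptyset$ add up to $v(\bL)$. There are other terms, all positive, unless $(r,s)=(1,0)$. In that case $F_1=x_1M(z)$ with $M(0)=\alpha_1$ and $M\not\equiv0\bmod\varpi$. By Weierstrass preparation, the valuations of the roots of $M$ add up to $m_1=v(\bL)$.

For (3), if $\cS=\{f\}$, then $(r,s)=(1,0)$ by (1), and (2) applies. Conversely, $\delta(f)=\sum m_i$ forces $r=1$ by Theorem \ref{upper}. If also $s=0$, then (2) leaves no room for another form.

In (4) all $h_{I,J}$ equal $m_1$. So the average of the $\delta(f)$ is at least $m_1$, while each is at most $m_1$ by Theorem \ref{upper}. \qed

\subsection{Proof of Theorem \ref{optimal}}

Here $\eta_1=1$ and $\eta_2=\cyc^5$, and we start with $\cO=\Z_p$. At $N=1$ we have $r=0$, since $\zeta(-5)=-1/252$. For large $p$ we also have $s=0$, since the finite group $K_8(\Z)$ maps onto $H^2(\Z[1/p],\Z_p(5))$ by \cite{So}. By \eqref{euler}, the relevant groups $H^2$ vanish at $N=1$.

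Call a prime $\ell\not\equiv1\bmod p$ of the \emph{first kind} with exponent $m\geq1$ if $1-\ell^3\equiv p^m\bmod p^{m+1}$. Call it of the \emph{second kind} with exponent $m$ if $1+\ell^2\equiv p^m\bmod p^{m+1}$. From now on, $N$ is a product of distinct primes of these kinds. The localization sequences give
$$\cX\cong\bigoplus_{\ell\mid N}\Z_p/(\ell^6-1),\qquad\cY\cong\Z_p\oplus\bigoplus_{\ell\mid N}\Z_p/(\ell^4-1).$$
So the $m_i$ and the $m'_j$ are the exponents of the primes of the first and of the second kind respectively.

For a prime $\ell$ of either kind, fix a Frobenius $\sigma_\ell$ and a generator $\tau_\ell$ of tame inertia. Let $\lambda_\ell\in\cR$ be the eigenvalue of $\rho(\sigma_\ell)$ lifting $1$; it has degree $0$. Diagonalize $\rho(\sigma_\ell)$ by a matrix with diagonal entries $1$. As $\ell\not\equiv\pm1\bmod p$, the relation $\sigma_\ell\tau_\ell\sigma_\ell^{-1}=\tau_\ell^\ell$ has the following standard consequence (see \cite{Ram}).
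\begin{list}{}{}
\item[(i)] For the first kind, $\rho(\tau_\ell)$ is upper unipotent, and its off-diagonal entry is killed by $\varphi_\ell=\lambda_\ell-\ell^3$.
\item[(ii)] For the second kind, $\rho(\tau_\ell)$ is lower unipotent, and its off-diagonal entry is killed by $\varphi_\ell=\lambda_\ell+\ell^2$.
\end{list}
These entries have degrees $1$ and $-1$, and a tangent vector on which they all vanish comes from $N=1$. So we may use them as the variables $x_1,\dots,x_r,y_1,\dots,y_s$. The linear parts of the relations in (i) and (ii) already present $\cX$ and $\cY$. These $r+s$ relations are therefore independent modulo the product of the relation ideal with the maximal ideal. They generate the relation ideal, since it has $r+s$ generators. Thus $E$ has the form considered in Lemma \ref{product}.

Let $U_N=Z(\omega^{-5})$ and $U'_N=H^1(G,\omega^5)$ be the two parts of the tangent space. We have $\cR/(p,\fm^3)=\F_p[x,y]/(x,y)^3$. Write $\rho_3$ for the representation over this ring. In it $\lambda_\ell=1+Q_\ell$, with $Q_\ell$ a bilinear form on $U_N\times U'_N$. These forms are compatible with the inclusions $U_{N'}\subset U_N$ and $U'_{N'}\subset U'_N$ for $N'\mid N$. The pairs $(I,J)$ correspond to the divisors $N'$ having a prime factor of the first kind, and $\PP_{I,J}=\PP(U_{N'})\times\PP(U'_{N'})$.

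\begin{lem}\label{choice}
Let $Q$ be a bilinear form on $U_N\times U'_N$. There are infinitely many primes $q$ of any given kind and exponent such that $Q_q=Q$ on $U_N\times U'_N$. For the second kind, let linear forms $\mu_\ell$ $(\ell\mid N)$ on $U_N=U_{Nq}$ also be given. We can then arrange in addition that some $y^*\in U'_{Nq}\setminus U'_N$ satisfies $Q_\ell(\cdot,y^*)=\mu_\ell$ for all $\ell\mid N$.
\end{lem}

\begin{proof}
Let $m$ be the exponent. Let $b_1(g)\in U_N^*$ and $c_1(g)\in(U'_N)^*$ be the linear terms of the entries of $\rho_3$. The homomorphism $(b_1,c_1)$ from $\ker\omega$ is onto. Indeed, each component is onto by inflation-restriction, and $\omega^5\neq\omega^{-5}$. For $g,g'\in\ker\omega$ we have
$$\rho_3([g,g'])=\mathrm{diag}(1+Q',1-Q'),\qquad Q'=b_1(g)c_1(g')-b_1(g')c_1(g).$$
These $Q'$ span all bilinear forms. Start with an element whose cyclotomic character has the required value modulo $p^{m+1}$, and multiply it by commutators. We find such an element $g$ for which $\rho_3(g)$ has the eigenvalue $1+Q$. The first assertion follows from Chebotarev's theorem for the field $\Omega$ cut out by $\rho_3$ and $\mu_{p^{m+1}}$.

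For the second assertion, let $W=U_N^*\oplus\F_p$ with the action $h(\mu,\gamma)=(\mu+\gamma b_1(h),\omega^5(h)\gamma)$. Its dual $W^*(1)$ has a line of type $\omega^{-4}$ with quotient $U_N\otimes\omega$. Every nonzero submodule contains this line, since no nonzero element of $U_N$ is a coboundary. The line maps isomorphically to $W^*(1)/(g-1)W^*(1)$, because $\omega(g)$ has order $4$. Let $\mathrm{pr}:W^*(1)\to\F_p$ be the projection to this quotient.

The $p$-group $\mathrm{Gal}(\Omega/\Q(\mu_p))$ has composition factors among $1,\omega^{\pm5}$. So $H^1(\Omega/\Q,W^*(1))=0$. Hence a nonzero $\xi\in\Xi=H^1(G,W^*(1))$ maps the subgroup $G_\Omega$ fixing $\Omega$ onto a nonzero submodule, on which $\mathrm{pr}$ does not vanish. It follows that, by multiplying $g$ by an element of $G_\Omega$, we can make $\xi\mapsto\mathrm{pr}(\xi(g))$ any linear form on $\Xi$.

Let $\kappa_\ell\in H^1(D_\ell,W)$ be the class of the unramified homomorphism $\sigma_\ell\mapsto(\mu_\ell,0)$. We choose the linear form $\xi\mapsto\sum_{\ell\mid N}\langle\kappa_\ell,\xi\rangle_\ell$, given by the local Tate pairings. Take $q$ with Frobenius $g$ in the field cut out by $\Omega$ and $\Xi$. By local duality, some nonzero class in $H^1(D_q,W)/H^1_{\mathrm{ur}}$ pairs with $\Xi$ as the negative of this form. By Poitou-Tate duality, there is a class unramified outside $Npq$ which is ramified at $q$, trivial at $p$, and equal to $\kappa_\ell$ at each $\ell\mid N$.

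Represent it by a cocycle $(\mu,\gamma)$ vanishing on $D_p$, and let $y^*$ be the class of $\gamma$. It is ramified at $q$, because $H^1(D_q,U_N^*)$ is unramified. The matrices
$$\begin{pmatrix}1+\varepsilon\mu&b_1\\ \varepsilon\gamma&\omega^5(1-\varepsilon\mu)+\varepsilon\gamma b_1\end{pmatrix}$$
define a lift of level $Nq$ over $(\F_p\oplus U_N^*)[\varepsilon]/(\varepsilon^2)$, where $U_N^*$ has square zero. The corresponding homomorphism is graded if $\varepsilon$ has degree $-1$, and it sends $\lambda_\ell$ to $1+\varepsilon Q_\ell(\cdot,y^*)$. The trace does not change when a coboundary is added to $(\mu,\gamma)$. Computing it on $D_\ell$ with $\kappa_\ell$, we find that this eigenvalue is $1+\varepsilon\mu_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal} (1)]
We choose the primes one at a time. Those of the first kind come first, and within each kind the exponents do not decrease. For a pair $(I,J)$ with divisor $N'$, let $\ell_0$ be the first prime of $N'$ with least exponent. Put $u_\ell=\varphi_\ell(0)/\varphi_{\ell_0}(0)\in\Z_p$. Its residue is $0$ or $1$, and depends only on the exponents. We shall achieve the following for all $(I,J)$:
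\begin{list}{}{}
\item[$(*)$] The forms $Q_\ell-\bar u_\ell Q_{\ell_0}$ with $\ell\mid N'/\ell_0$ have finitely many common zeros in $\PP_{I,J}(\overline\F_p)$.
\end{list}

First we show that $(*)$ suffices. Enlarge $\cO$ and choose a bilinear form $\beta$ which vanishes at none of these zeros. The series $\varphi_\ell-u_\ell\varphi_{\ell_0}$ and $\beta$ have no constant term, and their linear parts in $z$ form a system of parameters for $\cC_{I,J}$ over $\F$. So the quotient $A$ of $\cO[[\cC_{I,J}]]$ by them is free of rank $\nu_{I,J}$. Its only geometric point is $z=0$, since any other would give a common zero of the linear parts after scaling and reduction. Computing the length of $R_{I,J}/\beta=A/\varphi_{\ell_0}$ in two ways, we get
$$\sum v(z)\leq\sum v(\beta(z))=\nu_{I,J}\,v(\varphi_{\ell_0}(0))=\nu_{I,J}h_{I,J},$$
where the sums run over the points of $R_{I,J}$. By Lemma \ref{product}, \eqref{total} is then an equality.

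Now we arrange $(*)$ when a new prime $q$ is added, for the divisors $N'$ containing $q$. Each requirement below excludes a proper subvariety of the space of the data $Q,\mu_\ell$ of Lemma \ref{choice}. The number and the degrees of these subvarieties are bounded in terms of $r$ and $s$. So for large $p$ all requirements can be met at once, by infinitely many $q$.

Suppose that $q\neq\ell_0$. By induction the zero set for $N'/q$ is finite, and its size is bounded by B\'ezout's theorem. We require that $Q-\bar u_qQ_{\ell_0}$ vanish at none of its points. Then the zero set for $N'$ misses the divisor on which the new variable vanishes. If $q$ is of the first kind, then $J=\emptyset$ and $\PP_{I,J}$ is a projective space, so the zero set is finite.

If $q\neq\ell_0$ is of the second kind, the zero set has finite image in $\PP(U'_{N'})$, for the same reason. Its points have $y=y^*+y'$, with $y'$ in the $|J|$-dimensional space $U'_{N'/q}\otimes\overline\F_p$. The equations with $\ell\neq q$ read $(M^*+M(y'))x=0$. Here $M(y')$ is linear in $y'$, and $M^*$ is an $(|I|+|J|-2)\times|I|$ matrix which we may prescribe through the $\mu_\ell$. The matrices whose kernel has dimension at least $2$ form a set which is empty or of codimension $2|J|>|J|$. We require that no $M^*+M(y')$ lie in it. Then all fibres are finite.

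Suppose that $q=\ell_0$. If $q$ is of the first kind, then $N'=q$ and there is nothing to prove. Otherwise $|J|=1$ and all $\bar u_\ell$ with $\ell\neq q$ are zero. The equations read $(y_0M_0+y_1M^*)x=0$ with square matrices, where $y_1$ is the coordinate along $y^*$. By $(*)$ for $N'/q$, the kernel of $M_0$ has dimension at most $1$. We require that $M^*$ be invertible and that no $M^*+y_0M_0$ have corank at least $2$, a condition of codimension $4$ on square matrices. Then $(*)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal} (2)]
Fix $\ell$ of the first kind with exponent $1$. Then $U_\ell$ is a line, so we regard the bilinear forms as linear forms in $y$. By Lemma \ref{choice} we choose successively primes $q_1,\dots,q_{p+1}$ of the second kind with exponent $2$, and vectors $y^*_1,\dots,y^*_{p+1}$, such that
$$Q_{q_j}|_{U'_1}=0,\qquad Q_{q_j}(y^*_i)=Q_{q_i}(y^*_j)=Q_{q_i}(y^*_i)\quad(i<j).$$
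By its construction, $y_j^*$ is locally trivial at the earlier primes, so it lies in $U'_{q_j}$. There are $i<j$ with $Q_{q_i}(y_i^*)=Q_{q_j}(y_j^*)$. For $N=\ell q_iq_j$ we then have $Q_{q_i}=Q_{q_j}$ on $U'_N$.

For this $N$ there are four pairs $(I,J)$, each with $\nu_{I,J}=h_{I,J}=1$. Enlarge $\cO$ and take a bilinear form $\beta$ with $v(\beta(z))=v(z)$ at all solutions. The points of $R_{I,J}$ contribute $\frac1e\,\mathrm{length}(R_{I,J}/\beta)$ to $\sum\delta(f)$. This is at least $\frac1e\,\mathrm{length}(R_{I,J}/\fz)=1$, with equality only if $\fz R_{I,J}$ is principal.

For $|J|=2$, the ring $R_{I,J}$ is the quotient of a power series ring in three variables by $\varphi_\ell$ and the two series $\varphi_q-u_q\varphi_\ell$, where $q=q_i,q_j$. Modulo $\varpi$, the linear part of any relation without constant term is a multiple of $Q_{q_i}$. So $\fz R_{I,J}$ needs at least two generators. Hence $\sum\delta(f)>4$.
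\end{proof}

\section{Examples}

\begin{list}{}{}
\item[1.] Let $p=5$ and $N=4$. Let $f$ be the newform of weight $5$ and level $4$ attached to the Hecke character $(\pi)\mapsto\pi^4$ of $\Q(\sqrt{-1})$. It is ordinary and $\bar\rho_f^{\mathrm{ss}}=1\oplus\chi_{-4}$, so $5$ is not distinguished. In an eigenbasis for complex conjugation, $B$ and $C$ are both generated by the $\pi^4-\bar\pi^4$, with $\pi$ prime to $10$. All these have positive valuation, and $\pi=3+2\sqrt{-1}$ gives $240\sqrt{-1}$. So $\delta(f)=2$, and there are three classes of lattices over $\Z_5$.

For both possible Eisenstein pairs, $\theta=\chi_{-4}$. Since $L(-4,\chi_{-4})=5/2$, we have $v(\bL)=m_1=1$. Thus the inequality of Theorem \ref{yan} does not extend to this case. As $\epsilon_N=0$ and $\epsilon_p=1$, Theorem \ref{upper} is an equality.

\item[2.] Let $p=3$, $k=2$, $N=10$ and $\chi_1=\chi_2=1$. Then
$$\bL=-\tfrac1{12}(1-3)(1-2^2)(1-5^2)=12,$$
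so $r=1$ and $m_1=1$. By Kummer theory $\cY\cong\Z_3^3$, so $s=2$ and $m'_1=m'_2=\infty$. The $L$-value accounts for a total of $1$, whereas Corollary \ref{cor} gives $\sum\delta(f)\geq4$ and $\sharp\cS\geq4$.

Four such forms come from the elliptic curves $Y^2+uXY+u'Y=X^3$ with
$$(u,u')=(2,4),\ (1,3),\ (5,5),\ (20,300).$$
Their conductors are $20$, $30$, $50$ and $300$. Each has a rational point of order $3$, and each is ordinary at $3$ because $3\nmid u$. By Theorem \ref{upper}, each has exactly two classes of lattices over $\Z_3$.
\end{list}

\begin{thebibliography}{99}

\bibitem{BK} T. Berger, K. Klosin, \emph{Modularity of residual Galois extensions and the Eisenstein ideal}, arXiv:1810.07808.

\bibitem{BKK} T. Berger, K. Klosin, K. Kramer, \emph{On higher congruences between automorphic forms}, Math. Res. Lett. 21 (2014); arXiv:1302.2381.

\bibitem{Hsu} C. Hsu, \emph{Higher congruences between newforms and Eisenstein series of squarefree level}, arXiv:1706.05589.

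\bibitem{HK} A. Huber, G. Kings, \emph{Bloch-Kato conjecture and main conjecture of Iwasawa theory for Dirichlet characters}, Duke Math. J. 119 (2003).

\bibitem{KLR} C. Khare, M. Larsen, R. Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005).

\bibitem{LPW} J. Lang, R. Pollack, P. Wake, \emph{Counting level-raising congruences using modular representation theory}, arXiv:2609.05144.

\bibitem{Maz89} B. Mazur, \emph{Deforming Galois representations}, in Galois groups over $\Q$, MSRI Publ. 16, Springer, 1989.

\bibitem{Maz11} B. Mazur, \emph{How can we construct abelian Galois extensions of basic number fields?}, Bull. Amer. Math. Soc. 48 (2011).

\bibitem{MW} B. Mazur, A. Wiles, \emph{Class fields of abelian extensions of $\Q$}, Invent. Math. 76 (1984).

\bibitem{NT} J. Newton, J. Thorne, \emph{Adjoint Selmer groups of automorphic Galois representations of unitary type}, J. Eur. Math. Soc. 25 (2023); arXiv:1912.11265.

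\bibitem{Oh} M. Ohta, \emph{Congruence modules related to Eisenstein series}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003).

\bibitem{Pan} L. Pan, \emph{The Fontaine-Mazur conjecture in the residually reducible case}, J. Amer. Math. Soc. 35 (2022); arXiv:1901.07166.

\bibitem{PR} B. Perrin-Riou, \emph{Repr\'esentations $p$-adiques ordinaires}, Ast\'erisque 223 (1994).

\bibitem{Ram} R. Ramakrishna, \emph{Deforming Galois representations and the conjectures of Serre and Fontaine-Mazur}, Ann. of Math. 156 (2002).

\bibitem{Ri} K. Ribet, \emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. 34 (1976).

\bibitem{SW} C. Skinner, A. Wiles, \emph{Residually reducible representations and modular forms}, Publ. Math. IH\'ES 89 (1999).

\bibitem{So} C. Soul\'e, \emph{$K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale}, Invent. Math. 55 (1979).

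\bibitem{WWE} P. Wake, C. Wang-Erickson, \emph{Pseudo-modularity and Iwasawa theory}, Amer. J. Math. 140 (2018).

\bibitem{WE} C. Wang-Erickson, \emph{Presentations of non-commutative deformation rings via $A_\infty$-algebras and applications to deformations of Galois representations and pseudorepresentations}, arXiv:1809.02484.

\bibitem{Wi} A. Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988).

\bibitem{Y1} D. Yan, \emph{Stable lattices in modular Galois representations and Hida deformation}, arXiv:1801.06961.

\bibitem{Y2} D. Yan, \emph{Stable $\mathbb{I}$-free lattices and the two-variable algebraic $p$-adic $L$-functions in residually reducible Hida deformation}, arXiv:1905.09233.

\end{thebibliography}

\end{document}
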